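\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem*{THEOREM}{Main Theorem}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Gm{\mathbb G_{\mathrm m}}
\def\Sym{\mathfrak S}
\def\HH{\mathscr H}
\newcommand\HL[1][n]{\HH^\Lambda_{#1}}
\def\Aff{\mathcal H}
\def\hAff{\widehat{\mathcal H}}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\bi{\mathbf i}
\def\blam{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\u{\mathfrak u}
\def\v{\mathfrak v}
\def\SS{\mathsf S}
\def\TT{\mathsf T}
\let\gdom\triangleright
\let\gedom\trianglerighteq
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
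\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\Std}{Std}

\begin{document}
\title{Graded parabolic induction for Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30, 05E10}
\keywords{Cyclotomic Hecke algebras, Khovanov--Lauda--Rouquier algebras,
Littlewood--Richardson rule}

\begin{abstract}
Hu and Mathas proved that inducing a graded Specht module from rank $n$ to rank
$n+1$ gives a module with a graded Specht filtration. We extend this to a graded
Littlewood--Richardson rule, by showing that parabolic induction has a graded
lift even though the parabolic subalgebra is not homogeneous. The rule holds for
the symmetric groups and the degenerate cyclotomic Hecke algebras over every
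field, and for the non-degenerate algebras in characteristic zero, with
logarithmic generators. We show that it fails in all of the remaining cases with
positive quantum characteristic.
\end{abstract}

\maketitle

\section{Introduction}
The cyclotomic Hecke algebras of type $G(\ell,1,n)$, which include the group
algebras of the symmetric groups, are $\Z$-graded because Brundan and
Kleshchev~\cite{BK} identified them with quotients of the quiver Hecke algebras
of Khovanov--Lauda~\cite{KL} and Rouquier~\cite{R}. Brundan, Kleshchev and
Wang~\cite{BKW} graded the Specht modules, and Hu and Mathas~\cite{HM12} proved
that a graded Specht module induced from rank $n$ to rank $n+1$ is filtered by
shifts of graded Specht modules.

Without the grading much more is known. James and Peel~\cite{JP} showed that an
outer product of Specht modules, induced from $\Sym_n\times\Sym_m$ to
$\Sym_{n+m}$, has a Specht filtration whose multiplicities are the
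Littlewood--Richardson coefficients. It is not clear how even to state a graded
version of this theorem. The subalgebra generated by the last $m-1$ Coxeter
generators is in general not homogeneous, so the induced module has no evident
grading. In this paper we determine when it has one, and we prove the graded
rule.

To state our results, fix a field $K$, an element $\xi\in K^\times$ of quantum
characteristic~$e$ and a dominant weight $\Lambda$. Let $\HL$ be the cyclotomic
Hecke algebra, which is degenerate if $\xi=1$. Let $H_m$ be the Iwahori--Hecke
algebra of $\Sym_m$, graded as the level one algebra $\HH^{\Lambda_0}_m$. Then
$\HL\otimes H_m$ is a graded algebra and an ungraded subalgebra of $\HL[n+m]$.
When $\xi\ne1$ the gradings depend on a power series $b(y)$, with $b(0)=1$ and
$b'(0)\ne0$, which expresses the Jucys--Murphy elements in terms of the
homogeneous generators $y_r$; see Section~3.1. Brundan and Kleshchev take
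$b(y)=1-y$. All choices give isomorphic graded algebras.

For multipartitions $\blam$ of $n+m$ and $\bmu$ of $n$, and a partition $\nu$
of~$m$, let $c^\blam_{\bmu\nu}$ be the coefficient of the Schur function $s_\nu$
in $\prod_l s_{\lambda^{(l)}/\mu^{(l)}}$.

\begin{THEOREM}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\xi=1$;
\item[(ii)] $\xi\ne1$, $K$ has characteristic zero and $b(y)=\exp(y)$;
\item[(iii)] $e=0$ or $m<e$.
\end{enumerate}
Then $\HL[n+m]$ can be graded as an $(\HL\otimes H_m,\HL[n+m])$-bimodule, so
parabolic induction lifts to an exact functor $\Ind$ on graded modules. For any
such grading, and all $\bmu$ and $\nu$, there is a filtration by graded
submodules
$$0=I_0\subset I_1\subset\dots\subset I_z=\Ind(S^\bmu\boxtimes S^\nu)$$
such that $I_j/I_{j-1}\cong S^{\blam_j}\<d_j\>$, for some $d_j\in\Z$. Each
multipartition $\blam$ occurs exactly $c^\blam_{\bmu\nu}$ times, and $j<k$
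whenever $\blam_j\gdom\blam_k$.
\end{THEOREM}

Condition (iii) always holds when $m=1$, and then we recover the theorem of Hu
and Mathas over a field, together with their degree shifts
(Corollary~\ref{one node}). Condition (i) covers the symmetric groups in every
characteristic. There is a matching rule for restriction
(Corollary~\ref{restriction}).

One would like to remove the hypotheses altogether, but this cannot be done.
Suppose that $\xi\ne1$, $e>0$ and $b'/b$ is not constant. We show in
Theorem~\ref{failure} that, for a suitable $\Lambda$, the bimodule cannot be
graded when $m=e$, and that the module induced from $S^{(e,e)}$ has no grading
at all. Now $b'/b$ is constant only if $K$ has characteristic zero and
$b(y)=\exp(cy)$, and this gives the same grading as $\exp(y)$. So the graded
Littlewood--Richardson rule holds for all $\Lambda$, $\bmu$ and $\nu$ if and
only if $\xi=1$, or $e=0$, or $b'/b$ is constant.

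The shifts $d_j$ are the degrees occurring in certain subquotients of restricted
Specht modules, which have bases indexed by Littlewood--Richardson tableaux. They
depend on the grading chosen for the bimodule. For $m>1$ we do not have a
combinatorial formula for them.

The closest earlier results are the following. Evseev and Mathas~\cite{EM}
extended the one node branching rules to arbitrary rings and to affine type~$C$.
Muth~\cite{Muth} filtered restricted graded Specht modules using skew Specht
modules; there the second factor is a full quiver Hecke algebra, which is
homogeneous. Stroppel and Webster~\cite{SW} graded the cyclotomic $q$-Schur
algebras and the associated permutation modules, which in effect treats one
dimensional~$S^\nu$. Song and Wang~\cite{SoW} gave ungraded filtrations of Pieri
type for cyclotomic $q$-web algebras, and Qin~\cite{Qin} found Specht filtrations
for some permutation modules of quiver Hecke algebras. We know of no earlier
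graded lift of parabolic induction.

To prove the Main Theorem we show that the inclusion of $H_m$ in the completed
affine Hecke algebra commutes with the grading automorphisms, up to conjugation.
The obstructions lie in a first Hochschild cohomology group, and we prove that
this group is detected by modules induced from evaluation modules. On these
modules the obstructions vanish by induction on~$m$, because the homogeneous
generators are compatible with translation. This compatibility is exactly what
fails when $b'/b$ is not constant.

The paper is organized as follows. Section~2 constructs a basis of the ungraded
algebra which is indexed by Littlewood--Richardson tableaux
(Theorem~\ref{LR basis}). Section~3 compares the gradings on the finite and affine
Hecke algebras (Theorem~\ref{embedding}). Section~4 combines these results to
prove the Main Theorem, and then gives the counterexamples.

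\section{Cyclotomic Hecke algebras and Littlewood--Richardson bases}
No gradings appear in this section. We construct a basis of $\HL[n+m]$ which is
compatible both with its own cell ideals and with those of $\HL\otimes H_m$.

\subsection{Cyclotomic Hecke algebras}
Let $e$ be the least positive integer such that $1+\xi+\dots+\xi^{e-1}=0$, or
$e=0$ if there is none, and let $I=\Z/e\Z$. If $\xi=1$ put $\delta=1$ and
$\hat\imath=i$, for $i\in I$. If $\xi\ne1$ put $\delta=0$ and
$\hat\imath=\xi^i$. The algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, which
satisfy the braid relations and $(T_r+1)(T_r-\xi)=0$, and basis
$\{T_w\mid w\in\Sym_n\}$.

\begin{Defn}
The \textbf{affine Hecke algebra} is $\Aff_n=H_n\otimes K[L_1,\dots,L_n]$, where
the two factors are subalgebras and, for $f\in K[L_1,\dots,L_n]$,
\begin{equation}\label{commute}
fT_r=T_r\,s_r(f)+\frac{(\xi-1)L_{r+1}+\delta}{L_{r+1}-L_r}\,\big(f-s_r(f)\big).
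\end{equation}
If $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$ and
$Q_l=\hat\kappa_l$ then $\HL$ is the quotient of $\Aff_n$ by the ideal generated
by $(L_1-Q_1)\cdots(L_1-Q_\ell)$.
\end{Defn}

The elements $L_1^{a_1}\cdots L_n^{a_n}T_w$ with $0\le a_r<\ell$ are a basis of
$\HL$; see \cite{AK} and \cite[Chapter~7]{Kl}. We identify $H_n$ with
$\HH_n^{\Lambda_0}$ and write $J_r$ for the image of $L_r$ in $H_n$. Let $*$ be the
anti-involution fixing each $T_r$ and $L_r$. For a composition $\alpha$, let
$H_\alpha$ be the span of the $T_w$ with $w$ in the Young subgroup $\Sym_\alpha$,
and let $x_\alpha=\sum_{w\in\Sym_\alpha}T_w$.

Our conventions for tableaux are those of \cite[\S2.1]{HM12}. The rows of a
multipartition $\blam$ are listed from top to bottom, one component after
another, and the tableau $\t^\blam$ has $1,2,\dots$ entered in order along these
rows. If $\s$ is a row standard $\blam$-tableau then $\s=\t^\blam d(\s)$, and
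$\s_k$ is the subtableau containing $1,\dots,k$. We write $\s\gedom\t$ if
$\Shape(\s_k)$ dominates $\Shape(\t_k)$ for all $k$. The set $\Std(\blam)$ of
standard tableaux has $f^\blam$ elements. For row standard $\s$ and $\t$ put
$$u_\blam^+=\prod_{l=2}^\ell\ \prod_{r=1}^{|\lambda^{(1)}|+\dots+|\lambda^{(l-1)}|}(L_r-Q_l),
\qquad m_\blam=u^+_\blam x_\blam,\qquad m_{\s\t}=T_{d(\s)}^*m_\blam T_{d(\t)}.$$

By \cite{Murphy}, \cite[\S3]{DJM} and \cite[\S6]{AMR}, the $m_{\s\t}$ with $\s$
and $\t$ standard are a cellular basis of $\HL$. Let $\HH^{\gedom\blam}$ and
$\HH^{\gdom\blam}$ be the cell ideals. The image of $m_\blam$ in
$\HL/\HH^{\gdom\blam}$ is an eigenvector for each $L_r$. It generates the (right)
\textbf{Specht module} $S^\blam$ and the left Specht module $C^\blam$, and
$\HH^{\gedom\blam}/\HH^{\gdom\blam}\cong C^\blam\otimes S^\blam$. Write $m_\s$ for
the image of $T^*_{d(\s)}m_\blam$ in $C^\blam$. The same sources give the
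straightening law
\begin{equation}\label{straighten}
m_\s\in\sum_{\u\in\Std(\blam),\ \u\gedom\s}Km_\u,\qquad\text{for all row standard }\s.
\end{equation}

\subsection{A Littlewood--Richardson basis}
Fix $N=n+m$ and $A=\HL[N]$. Let $A'=\HL\otimes H_m\subseteq A$, where $H_m$ is
generated by $T_{n+1},\dots,T_{N-1}$. By \eqref{commute} and the basis theorem,
$A$ is a free left $A'$-module of rank $\ell^m\binom Nn$. A basis is given by the
elements $L_{n+1}^{a_1}\cdots L_N^{a_m}T_d$, where $0\le a_r<\ell$ and $d$ is a
minimal length right coset representative of $\Sym_n\times\Sym_m$.

Let $\alpha$ be a composition of $m$. A \textbf{filling of type $\alpha$} is
obtained from a row standard $\blam$-tableau by replacing each entry $n+k$ with
$n+j$, where $k$ is in row $j$ of $\t^\alpha$. It is \textbf{semistandard} if its
columns strictly increase. Dominance of fillings is defined as for tableaux. For
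a filling $\TT$ put $m_{\TT\t}=\sum m_{\s\t}$ and $m_\TT=\sum m_\s$, summed over
the row standard tableaux $\s$ which give $\TT$. Part~(a) of the next lemma is a
case of the semistandard basis theorem of \cite{Murphy,DJM}.

\begin{Lemma}\label{semistandard}
\textup{(a)} The elements $m_{\TT\t}$, with $\TT$ semistandard of type $\alpha$ and
$\t$ standard of the same shape, are a basis of $x_\alpha A$.

\textup{(b)} If $\TT$ is any filling of type $\alpha$ then $m_\TT$ is a linear
combination of elements $m_{\TT'}$ with $\TT'$ semistandard and $\TT'\gedom\TT$.
\end{Lemma}

\begin{proof}
For any filling $\TT$, the element $\sum_\s T_{d(\s)}^*x_\blam$ is the sum of the
$T_w$ over an $(\Sym_\alpha,\Sym_\blam)$-double coset, so $m_{\TT\t}\in x_\alpha A$.
The elements in (a) are sums of disjoint non-empty sets of cellular basis
elements, so they are independent. Let $V^\blam$ be the irreducible complex
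representation of $G(\ell,1,N)$ labelled by $\blam$. By Young's rule there are
$\dim(V^\blam)^{\Sym_\alpha}$ semistandard fillings of shape $\blam$. So (a) lists
$\dim A/|\Sym_\alpha|$ elements, which is $\dim x_\alpha A$ because $A$ is free over
$H_\alpha$. This proves (a).

By (a), $m_\TT$ is a combination of semistandard $m_{\TT'}$. If $m_{\TT'}$ occurs
then, by \eqref{straighten}, some tableau giving $\TT'$ dominates some tableau
giving $\TT$. Hence $\TT'\gedom\TT$.
\end{proof}

Suppose that $\bmu\subseteq\blam$ are multipartitions of $n$ and $N$, and let
$\rho$ be the composition of $m$ formed by the row lengths of $\blam/\bmu$. Let
$\s_0$ be the standard $\blam$-tableau which contains $\t^\bmu$ and has
$n+1,\dots,N$ entered in order along the rows of $\blam/\bmu$.

\begin{Lemma}\label{factor}
If $\t\in\Std(\blam)$ then $m_{\s_0\t}\in m_\bmu x_\rho A$.
\end{Lemma}

\begin{proof}
For a row standard $\s$, let $a_l(\s)\ge0$ be maximal such that
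$1,\dots,a_l(\s)$ lie in the first $l-1$ components of $\s$. Put
$u_\s=\prod_{l=2}^\ell\prod_{r\le a_l(\s)}(L_r-Q_l)$. If $r$ is in an earlier row
of $\s$ than $r+1$ then $a_l(\s s_r)\ne r$, and hence $a_l(\s s_r)\le a_l(\s)$. So
$u_{\s s_r}$ commutes with $T_r$ and divides $u_\s$. By induction on the length of
$d(\s)$ it follows that $u_\blam^+T_{d(\s)}\in Au_\s$. In particular,
$u_\blam^+T_d\in Au_\bmu^+$ for $d=d(\s_0)$.

Let $\sigma$ be the composition obtained by cutting each row of $\blam$ where it
leaves $\bmu$. Then $x_\blam=hx_\sigma$ for some $h\in H_N$, the elements
$x_\sigma$ and $u_\blam^+$ commute, and $x_\sigma T_d=T_dx_\bmu x_\rho$. Therefore
$m_\blam T_d=hu_\blam^+T_dx_\bmu x_\rho\in Am_\bmu x_\rho$. Now apply $*$.
\end{proof}

For a partition $\nu$ of $m$, let $\Mat(\rho,\nu)$ be the set of matrices
$\SS=(a_{rj})$ over $\N$ with row sums $\rho$ and column sums $\nu$. We identify
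$\SS$ with the filling of $\blam$ of type $\nu$ which contains $\t^\bmu$ and has
$a_{rj}$ entries $n+j$ in row $r$. The transpose $\SS^\top$ is the filling of $\nu$
with $a_{rj}$ entries $r$ in row $j$. Notice that $\SS'\gedom\SS$ if and only if
$\SS'^\top\gedom\SS^\top$, since both conditions compare the partial sums
$\sum_{r'\le r,\,j'\le j}a_{r'j'}$.

Let $\LR(\blam/\bmu,\nu)$ be the set of those $\SS$ for which both $\SS$ and
$\SS^\top$ are semistandard. The condition on $\SS^\top$ is the lattice word
condition, so this set has $c^\blam_{\bmu\nu}$ elements. This symmetric description
of Littlewood--Richardson tableaux goes back to \cite{JP,Z}. As
$c^\blam_{\bmu\nu}$ is the multiplicity of $V^\bmu\boxtimes V^\nu$ in the
restriction of $V^\blam$ to $G(\ell,1,n)\times\Sym_m$, we have
\begin{equation}\label{counts}
\sum_{\bmu,\nu}c^\blam_{\bmu\nu}f^\bmu f^\nu=f^\blam\quad\text{and}\quad
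\sum_\blam c^\blam_{\bmu\nu}f^\blam=\ell^m\binom Nn f^\bmu f^\nu.
\end{equation}

Let $X_\SS\in x_\nu H_m\cap H_mx_\rho$ be the sum of the $T_w$ over the
$(\Sym_\nu,\Sym_\rho)$-double coset corresponding to $\SS$. Write
$m_{\s_0\t}=m_\bmu x_\rho h_\t$ by Lemma~\ref{factor}. Since $m_\bmu$ commutes with
$H_m$,
\begin{equation}\label{membership}
m_{\SS\t}=m_\bmu X_\SS h_\t\in m_\bmu x_\nu A.
\end{equation}
For $\u\in\Std(\bmu)$ and $\v\in\Std(\nu)$ put
$T_{\u\v}=T^*_{d(\u)}\otimes T^*_{d(\v)}\in A'$.

\begin{Theorem}\label{LR basis}
The elements $T_{\u\v}m_\SS$, as $\bmu$ and $\nu$ vary and
$\u\in\Std(\bmu)$, $\v\in\Std(\nu)$ and $\SS\in\LR(\blam/\bmu,\nu)$, are a basis of
$C^\blam$. Hence the elements $T_{\u\v}m_{\SS\t}$, as $\blam$ and
$\t\in\Std(\blam)$ also vary, are a basis of $A$.
\end{Theorem}

\begin{proof}
By \eqref{counts} it is enough to show that these elements span $C^\blam$. Let
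$C_{\gdom\bmu}$ be the span of the $m_\s$ with $\s$ standard and
$\Shape(\s_n)\gdom\bmu$. By \eqref{straighten} it is stable under $T_r$ for
$r\ne n$. If $\s$ is standard and $\s_n=\u\in\Std(\bmu)$ then
$m_\s\in T^*_{d(\u)}H_mm_{\s_0}$. So, by downwards induction on $\bmu$, it suffices
to prove that the image of
$$\varphi\colon H_mx_\rho\longrightarrow C^\blam/C_{\gdom\bmu};\quad
hx_\rho\mapsto hm_{\s_0}$$
is contained in the span $W$ of the vectors $T^*_{d(\v)}m_\SS$, for
$\SS\in\LR(\blam/\bmu,\nu)$, $\v\in\Std(\nu)$ and all~$\nu$. Note that
$\varphi(X_\SS)=m_\SS$.

Apply Lemma~\ref{semistandard} to the algebra $H_m$ and the composition $\rho$, and
then apply $*$. This shows that $H_mx_\rho$ has a basis consisting of the elements
$T^*_{d(\v)}X_\SS$ with $\SS^\top$ semistandard. The members of this basis whose
shape strictly dominates $\nu$ span $Y_\nu=H_mx_\rho\cap H_m^{\gdom\nu}$.

We show that $T^*_{d(\v)}m_\SS\in W$ for all $\SS\in\Mat(\rho,\nu)$, by downwards
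induction first on $\nu$ and then on $\SS$. Thus $\varphi(Y_\nu)\subseteq W$. If
$\SS^\top$ is not semistandard then, by Lemma~\ref{semistandard}(b) for $H_m$,
$$X_\SS\in Y_\nu+\sum_{\SS'\gdom\SS}KX_{\SS'}.$$
If $\SS$ is not semistandard then, by Lemma~\ref{semistandard}(b) for $A$,
$$m_\SS\in C_{\gdom\bmu}+\sum_{\SS'\gdom\SS}Km_{\SS'}.$$
In both sums $\SS'\in\Mat(\rho,\nu)$, and $Y_\nu$ is a left ideal, so in both cases
$T^*_{d(\v)}m_\SS\in W$ by induction. In the remaining case
$\SS\in\LR(\blam/\bmu,\nu)$ and there is nothing to prove.
\end{proof}

Call $(\bmu,\nu)$ the \textbf{weight} of $T_{\u\v}m_{\SS\t}$ and of
$T_{\u\v}m_\SS$, and order weights by dominance in each coordinate. If $\Gamma$ is an
upwards closed set of weights, let $\J_\Gamma$ be the ideal of $A'$ generated by
the $m_\bmu x_\nu$ with $(\bmu,\nu)\in\Gamma$. It has dimension
$\sum_\Gamma(f^\bmu f^\nu)^2$. For a fixed weight $(\bmu,\nu)$, let $\J$ be this
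ideal for the set of weights strictly above $(\bmu,\nu)$, and put
$\M=m_\bmu x_\nu A'+\J$. Then $\M/\J\cong S^\bmu\boxtimes S^\nu$.

\begin{Cor}\label{ideals}
The right ideal $\J_\Gamma A$ is spanned by the elements $T_{\u\v}m_{\SS\t}$ whose
weight lies in~$\Gamma$. The right ideal $\M A$ is spanned by $\J A$ and the
elements $m_{\SS\t}$, where $\SS\in\LR(\blam/\bmu,\nu)$, $\t\in\Std(\blam)$ and
$\blam$ is arbitrary.
\end{Cor}

\begin{proof}
These elements belong to the right ideals in question by \eqref{membership}. They
are independent by Theorem~\ref{LR basis}. The dimensions agree by \eqref{counts},
because $A$ is free of rank $\ell^m\binom Nn$ over~$A'$.
\end{proof}

\section{Quiver Hecke algebras and weakly homogeneous maps}
We now introduce the gradings. The algebra $H_m$ is both a quotient and a
subalgebra of $\Aff_m$. It is graded as a quotient, and we need to compare this
grading with the inclusion.

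\subsection{Homogeneous generators and graded Specht modules}
For $\bi\in I^n$, let $e(\bi)\in\HL$ be the idempotent projecting onto the
generalized eigenspace where $L_r$ has eigenvalue $\hat\imath_r$, for all $r$.
Define nilpotent elements $y_r$ by
$$L_re(\bi)=\begin{cases}(i_r+y_r)e(\bi),&\text{if }\xi=1,\\
\xi^{i_r}b(y_r)e(\bi),&\text{if }\xi\ne1.\end{cases}$$
Put $\Delta=y_{r+1}-y_r$ and use these substitutions to regard
$\Omega=(L_{r+1}-\xi L_r-\delta)/(L_{r+1}-L_r)$ as a quotient of power series in
$y_r$ and $y_{r+1}$, depending on $\bi$. Define $\psi_r$ by
\begin{equation}\label{psi}
e(\bi)T_r=\begin{cases}
e(\bi)(\xi-\Omega\Delta\,\psi_r),&\text{if }i_{r+1}=i_r,\\
e(\bi)(\xi-\Omega+\Omega\Delta^{-1}\psi_r),&\text{if }i_{r+1}=i_r+1,\\
e(\bi)(\xi-\Omega+\Omega\,\psi_r),&\text{otherwise.}
\end{cases}
\end{equation}
In each case the coefficient of $\psi_r$ is an invertible power series.

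If $e>0$ then the same formulas define elements of $\hAff_n=\Aff_n\otimes_Z\widehat Z$.
Here $Z$ is the central subalgebra of symmetric polynomials in $L_1,\dots,L_n$,
and $\widehat Z$ is its completion at the finite set of points
$(\hat\imath_1,\dots,\hat\imath_n)$, for $\bi\in I^n$.

\begin{Theorem}[Brundan--Kleshchev \cite{BK}, Rouquier \cite{R}, Webster \cite{W}]
The elements $e(\bi)$, $y_r$ and $\psi_r$ identify $\HL$ with the cyclotomic quiver
Hecke algebra of weight $\Lambda$ for the quiver with edges $i\to i+1$. If $e>0$
then they identify $\hAff_n$ with the completion of the quiver Hecke algebra with
respect to its grading. The degrees are $\deg e(\bi)=0$, $\deg y_r=2$ and
$\deg\psi_re(\bi)=-a_{i_r,i_{r+1}}$, where $(a_{ij})$ is the Cartan matrix.
\end{Theorem}

Indeed, $T_r$ acts as $\xi+\Omega(s_r-1)$ on the faithful polynomial
representation. So, in the three cases of \eqref{psi}, $e(\bi)\psi_r$ acts as
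$e(\bi)\Delta^{-1}(1-s_r)$, $e(\bi)\Delta s_r$ and $e(\bi)s_r$. These operators define the
faithful polynomial representation of the quiver Hecke algebra. If $\xi=1$, or
$b(y)=1-y$, then we obtain generators of the form given in \cite{BK}. The freedom
to choose $b$ is due to Webster.

Conditions (i) and (ii) of the Main Theorem are used only through the following
observation.
\begin{equation}\label{translation}
\text{If (i) or (ii) holds then $\Omega$ depends only on $i_{r+1}-i_r$ and
$y_{r+1}-y_r$.}
\end{equation}

Hu and Mathas~\cite{HM10} constructed a graded cellular basis $\{\psi_{\s\t}\}$ of
the cyclotomic quiver Hecke algebra, with $\deg\psi_{\s\t}=\deg\s+\deg\t$ for the
degree function of \cite{BKW}. Its cell modules are the \textbf{graded Specht
modules}. The element $\psi_{\t^\blam\t^\blam}$ is an idempotent $e(\bi)$ times a
monomial in the $y_r$. We write $M\<d\>$ for $M$ with its degrees raised by $d$.

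\begin{Lemma}\label{cells}
For every $b$, the element $\psi_{\t^\blam\t^\blam}$ is a non-zero multiple of
$m_\blam$ modulo $\HH^{\gdom\blam}$. Consequently, the two cellular bases have the
same cell ideals and the same cell modules. The generators $m_\blam$ of $S^\blam$
and $C^\blam$ have degree $\deg\t^\blam$, and
$\HH^{\gedom\blam}/\HH^{\gdom\blam}\cong C^\blam\otimes S^\blam$ as graded bimodules.
\end{Lemma}

\begin{proof}
For the generators of \cite{BK} the first claim is \cite[Lemma~3.6]{HM12}.
Changing $b$ multiplies $\psi_{\t^\blam\t^\blam}$ by an invertible polynomial in the
$L_r$, and this acts on $m_\blam+\HH^{\gdom\blam}$ as a non-zero scalar. The cell
ideals of the two bases are generated by the elements $m_\blam$ and
$\psi_{\t^\blam\t^\blam}$, respectively, so they agree by downwards induction
on~$\blam$. The other claims follow.
\end{proof}

\subsection{Weakly homogeneous maps}
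In the rest of this section a graded algebra is either finite dimensional or the
completion of an algebra whose grading is bounded below. A map is homogeneous if
it is continuous and preserves degrees. Let $K_k=K[\epsilon]/(\epsilon^k)$. For a
graded algebra $D$, let $\theta$ be the $K_k$-linear automorphism of $D\otimes K_k$
which multiplies the elements of degree $j$ by $(1+\epsilon)^j$.

\begin{Defn}
A unital homomorphism $f\colon D\to D'$ of graded algebras, not assumed to
preserve degrees, is \textbf{weakly homogeneous} if for every $k\ge1$ there is a unit
$a\in D'\otimes K_k$ such that $\theta f\theta^{-1}=\Ad(a)f$.
\end{Defn}

Homogeneous maps are weakly homogeneous. Weakly homogeneous maps are closed under
composition, and under tensoring with the identity map of a finite dimensional
graded algebra. The next lemma is an infinitesimal form of a known criterion for
gradability; compare \cite[Theorem~4.2]{AO}.

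\begin{Lemma}\label{gradable}
Suppose that $f\colon D\to D'$ is weakly homogeneous, with $D$ and $D'$ finite
dimensional. Then $D'$ can be graded as a $(D,D')$-bimodule.
\end{Lemma}

\begin{proof}
Regard $M=D'$ as a left module for the graded algebra $D\otimes D'^{\mathrm{op}}$.
Let $G\subseteq GL(M)\times\Gm$ be the closed subgroup scheme of pairs $(\Theta,u)$
such that $\Theta(xv)=u^{\deg x}x\Theta(v)$ for all homogeneous $x$ and all $v$. Let
$\chi\colon G\to\Gm$ be the projection. With $a$ as in the definition,
$(a^{-1}\theta,1+\epsilon)\in G(K_k)$. Since $(1+\epsilon)^j\ne1$ in $K_k$ when
$0<j<k$, the image of $\chi$ is not a finite group scheme. So $\chi$ is onto. Its
kernel is the unit group of the endomorphism algebra of $M$, which is smooth.
Hence $G$ is smooth.

By \cite[11.14 and 18.2]{B}, $G$ has a maximal torus defined over $K$, and this
torus maps onto $\Gm$. The same is then true of its maximal split subtorus. So
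there is a cocharacter $\gamma$ of $G$ with $\chi\gamma(u)=u^d$, for some $d>0$.
Let $M[j]$ be the weight spaces of $\gamma$. Then
$xM[j]\subseteq M[j+d\deg x]$, so $M_i=\bigoplus_{0\le j<d}M[di+j]$ defines a
grading on the module $M$.
\end{proof}

Recall that the Hochschild cohomology group $HH^1(H,M)$ is the space of
derivations $H\to M$ modulo the inner derivations.

\begin{Lemma}\label{obstruction}
Let $f\colon H\to D$ be a homomorphism of graded algebras, not assumed to preserve
degrees, with $H$ finite dimensional. Let $\pi\colon D\to E$ be an algebra
homomorphism such that $HH^1(H,D)\to HH^1(H,E)$ is injective. Suppose that, for
every $k$, the maps $\pi\theta f\theta^{-1}$ and $\pi f$ are conjugate by a unit of
$E\otimes K_k$. Then $f$ is weakly homogeneous. In particular, $f$ is weakly
homogeneous if $H$ is split semisimple.
\end{Lemma}

\begin{proof}
We argue by induction on $k$, noting that $\theta=1$ over $K_1$. Suppose that
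$\theta f\theta^{-1}$ is conjugate to $f$ over $K_k$. Lifting the conjugating unit
shows that, over $K_{k+1}$, it is conjugate to $f'=f+\epsilon^k\partial$ for some
derivation $\partial\colon H\to D$. By assumption there is a unit
$c=\sum c_j\epsilon^j$ with $c\,\pi f(h)=\pi f'(h)\,c$ for $h\in H$. The constant
terms show that $c_0$ commutes with $\pi f(H)$. The coefficients of $\epsilon^k$
then give $\pi\partial(h)=[c_kc_0^{-1},\pi f(h)]$. So $\pi\partial$ is inner, and
hence $\partial(h)=[a,f(h)]$ for some $a\in D$. Therefore
$f'=\Ad(1+\epsilon^ka)f$. If $H$ is split semisimple then $HH^1(H,D)=0$ and we can
take $E=0$.
\end{proof}

\subsection{Evaluation modules}
Write $H=H_m$ and $\Aff=\Aff_m$. Let $\alpha=(\alpha_1,\dots,\alpha_t)$ be a
composition of $m$ with non-zero parts. It divides $1,\dots,m$ into $t$ consecutive
blocks. Put $\Aff_\alpha=\Aff_{\alpha_1}\otimes\dots\otimes\Aff_{\alpha_t}\subseteq\Aff$
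and $D_\alpha=H_\alpha[z_1,\dots,z_t]$. The \textbf{evaluation map} is the surjective
homomorphism $\ev\colon\Aff_\alpha\to D_\alpha$ which is the identity on $H_\alpha$
and has
$$\ev(L_r)=\begin{cases}z_j+J_r^\alpha,&\text{if }\xi=1,\\
z_jJ_r^\alpha,&\text{if }\xi\ne1,\end{cases}$$
for $r$ in block $j$. Here $J_r^\alpha$ is the image of $L_r$ under
$\Aff_{\alpha_j}\to H_{\alpha_j}$. Define
$$V_\alpha=\Aff\otimes_{\Aff_\alpha}D_\alpha=H\otimes_{H_\alpha}D_\alpha
\quad\text{and}\quad
E_\alpha=\End_{D_\alpha}(V_\alpha)=\End_{H_\alpha}(H)[z_1,\dots,z_t].$$
The left action of $\Aff$ on $V_\alpha$ gives a homomorphism
$\pi_\alpha\colon\Aff\to E_\alpha$.

\begin{Prop}\label{detection}
The map $HH^1(H,\Aff)\to\bigoplus_\alpha HH^1(H,E_\alpha)$ is injective.
\end{Prop}

\begin{proof}
For $\eta\in\N^m$, let $\eta^+$ be its weakly decreasing rearrangement. Order the
weakly decreasing sequences first by their sum and then lexicographically. Each
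such sequence $\omega$ has only finitely many predecessors. Let $\Aff_{\le\omega}$
be the sum of the spaces $HL^\eta$ with $\eta^+\le\omega$, and define
$\Aff_{<\omega}$ similarly. By \eqref{commute} these are $H$-subbimodules of $\Aff$.
Moreover, if $\eta^+=\omega$ then, modulo $\Aff_{<\omega}$,
\begin{equation}\label{leading}
L^\eta T_r\equiv\begin{cases}
T_rL^{s_r\eta}+(\xi-1)L^\eta,&\text{if }\eta_r<\eta_{r+1},\\
T_rL^\eta,&\text{if }\eta_r=\eta_{r+1},\\
(T_r-\xi+1)L^{s_r\eta},&\text{if }\eta_r>\eta_{r+1}.
\end{cases}
\end{equation}

Write $\omega=(w_1^{\alpha_1},\dots,w_t^{\alpha_t})$ with $w_1>\dots>w_t$; this
determines $\alpha$. For $a\in\Aff$, let $\Phi(a)\in\End_{H_\alpha}(H)$ be the
coefficient of $z^\omega:=\prod_jz_j^{w_j\alpha_j}$ in $\pi_\alpha(a)$. Then $\Phi$
is a homomorphism of $H$-bimodules. We claim that it induces an isomorphism
\begin{equation}\label{layer}
\Aff_{\le\omega}/\Aff_{<\omega}\cong\End_{H_\alpha}(H).
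\end{equation}

Suppose that $\eta^+\le\omega$ and that $z^\omega$ occurs in $\ev(L^\eta)$. Comparing
total degrees shows that $\eta$ and $\omega$ have the same sum, and then that
$\eta$ has sum $w_j\alpha_j$ on block $j$, for all $j$. All entries of $\eta$ are at
most $w_1$, so $\eta$ equals $w_1$ throughout block~$1$. The remaining entries are
then at most $w_2$. Continuing in this way, $\eta=\omega$. The coefficient of
$z^\omega$ in $\ev(L^\omega)$ is a unit $c$ of $H_\alpha$, namely $1$ or a product of
the $J_r^\alpha$. Therefore
$$\Phi\Big(\sum_{\eta^+\le\omega}h_\eta L^\eta\Big)(1)=h_\omega c.$$
As $\Phi(a)(h)=\Phi(ah)(1)$, it follows that $\Phi$ vanishes on $\Aff_{<\omega}$.

Suppose that the induced map on $\Aff_{\le\omega}/\Aff_{<\omega}$ has a non-zero
kernel. Choose $a=\sum h_\eta L^\eta$ in the kernel, and $\eta$ with $h_\eta\ne0$, so
that $\#\{r<s\mid\eta_r<\eta_s\}$ is as small as possible. By the last display
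$\eta\ne\omega$, so $\eta_r<\eta_{r+1}$ for some $r$. Then $h_{s_r\eta}=0$ by
minimality. By \eqref{leading}, the coefficient of $L^{s_r\eta}$ in $aT_r$ is
$h_\eta T_r\ne0$. As $aT_r$ is in the kernel, this contradicts minimality. So the
map is injective. Both sides of \eqref{layer} have dimension
$m!\,[\Sym_m:\Sym_\alpha]$, which proves the claim.

Finally, let $\partial\colon H\to\Aff$ be a derivation such that every
$\pi_\alpha\partial$ is inner. Its image lies in some $\Aff_{\le\omega}$, and
$\Phi\partial$ is inner. By \eqref{layer} we can subtract an inner derivation from
$\partial$ so that its image lies in $\Aff_{<\omega}$. After finitely many such
steps we obtain zero. Hence $\partial$ is inner.
\end{proof}

\begin{Theorem}\label{embedding}
Suppose that $e>0$ and that condition \textup{(i)} or \textup{(ii)} of the Main
Theorem holds. Then the inclusion $\iota_m\colon H_m\to\hAff_m$ is weakly
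homogeneous.
\end{Theorem}

\begin{proof}
We use induction on $m$, and write $\iota=\iota_m$. If $r,s\ge1$ and $r+s\le m$ then
the inclusion $H_r\otimes H_s\to H_{r+s}$ factors as
$$H_r\otimes H_s\xrightarrow{1\otimes\iota_s}H_r\otimes\hAff_s\longrightarrow H_{r+s},$$
where the second map adds $r$ to the subscripts of the generators of $\hAff_s$. The
second map is homogeneous and $s<m$, so the composite is weakly homogeneous.
Composing maps of this kind shows that the inclusion $H_\alpha\to H$ is weakly
homogeneous for every composition $\alpha$ of $m$. For $\alpha=(m)$ this is trivial.

The algebra $Z$ acts centrally on $\Aff_\alpha$, $D_\alpha$, $V_\alpha$ and $E_\alpha$.
We use a hat to denote the result of applying $-\otimes_Z\widehat Z$. Since
$\widehat Z$ is flat over $Z$ and $H$ is finite dimensional,
Proposition~\ref{detection} shows that
$HH^1(H,\hAff)\to\bigoplus_\alpha HH^1(H,\widehat E_\alpha)$ is injective. Here
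$\widehat E_\alpha=\End_{\widehat D_\alpha}(\widehat V_\alpha)$ and
\begin{equation}\label{two ways}
\widehat V_\alpha=\hAff\otimes_{\hAff_\alpha}\widehat D_\alpha
=H\otimes_{H_\alpha}\widehat D_\alpha.
\end{equation}
By Lemma~\ref{obstruction}, it remains to show that
$\pi_\alpha\theta\iota\theta^{-1}$ and $\pi_\alpha\iota$ are conjugate in
$\widehat E_\alpha\otimes K_k$, for all $\alpha$ and $k$.

The eigenvalues of each $J_r^\alpha$ have the form $\hat\imath$. So
$\widehat D_\alpha$ is a product of copies of $H_\alpha[[\zeta_1,\dots,\zeta_t]]$,
indexed by $(k_1,\dots,k_t)\in I^t$, where $z_j=k_j+\zeta_j$ in case~(i) and
$z_j=\xi^{k_j}\exp(\zeta_j)$ in case~(ii). Grade $\widehat D_\alpha$ using the grading
of $H_\alpha$ and $\deg\zeta_j=2$. On each factor, and for $r$ in block $j$, the map
$\ev$ subtracts $k_j$ from the residue $i_r$ in each $e(\bi)$ and sends $y_r$ to
$y_r+\zeta_j$. By \eqref{psi} and \eqref{translation}, it sends $\psi_r$ to $\psi_r$
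whenever $s_r\in\Sym_\alpha$. So $\ev\colon\hAff_\alpha\to\widehat D_\alpha$ is
homogeneous, as is the inclusion $\hAff_\alpha\to\hAff$.

Using the first description in \eqref{two ways}, we can therefore define a
$K_k$-linear automorphism of $\widehat V_\alpha\otimes K_k$ by
$\Theta_1(x\otimes d)=\theta(x)\otimes\theta(d)$. It satisfies
$$\Theta_1(xvd)=\theta(x)\Theta_1(v)\theta(d),\qquad
\text{for }x\in\hAff\text{ and }d\in\widehat D_\alpha.$$
Next, let $a\in H\otimes K_k$ be a unit witnessing that $H_\alpha\to H$ is weakly
homogeneous. Using the second description in \eqref{two ways}, the formula
$\Theta_2(h\otimes d)=\theta(h)a\otimes\theta(d)$ gives another well-defined
automorphism, where now $\theta(h)$ is computed in $H\otimes K_k$. It satisfies
$$\Theta_2(\iota(h)vd)=\iota(\theta(h))\Theta_2(v)\theta(d),\qquad
\text{for }h\in H\text{ and }d\in\widehat D_\alpha.$$
Hence $c=\Theta_1\Theta_2^{-1}$ is $\widehat D_\alpha$-linear, so it is a unit of
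$\widehat E_\alpha\otimes K_k$, and
$c(\iota(h)v)=(\theta\iota\theta^{-1})(h)\,c(v)$. This is the required conjugacy.
\end{proof}

\section{Graded parabolic induction}
We return to the notation $A=\HL[n+m]$ and $A'=\HL\otimes H_m$ of Section~2.2.

\subsection{The graded Littlewood--Richardson rule}
\begin{proof}[Proof of the Main Theorem]
Let $B$ be the subalgebra of $A$ generated by the $L_r$ and $T_r$ with $r>n$. By
\eqref{psi} it is a graded subalgebra, and it commutes with $\HL$. The inclusion
$H_m\to B$ is weakly homogeneous. Under (iii) this follows from
Lemma~\ref{obstruction}, because $H_m$ is split semisimple. Otherwise $e>0$ and it
follows from Theorem~\ref{embedding}, because $\hAff_m\to B$ is homogeneous. Hence
the composite $A'\to\HL\otimes B\to A$ is weakly homogeneous. By
Lemma~\ref{gradable}, $A$ can be graded as an $(A',A)$-bimodule.

Let $A^\flat$ be $A$ with any such grading. Then $\Ind M=M\otimes_{A'}A^\flat$ is an
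exact graded lift of induction. Similarly, $A^\flat\otimes_A-$ is an exact graded
lift of restriction for left modules. Put $C^\blam_\flat=A^\flat\otimes_AC^\blam$.

Fix $(\bmu,\nu)$ and let $d=\deg\t^\bmu+\deg\t^\nu$. By Lemma~\ref{cells}, the right
ideals $\J\subset\M$ of Corollary~\ref{ideals} are homogeneous in $A'$, and
$\M/\J\cong(S^\bmu\boxtimes S^\nu)\<d\>$. So $\M A$ and $\J A$ are graded submodules
of $A^\flat$ and
$$\M A/\J A\cong\Ind(S^\bmu\boxtimes S^\nu)\<d\>.$$

List the multipartitions of $n+m$ so that more dominant ones come first, and let
$A_j$ be the cell ideal of $A$ belonging to the first $j$ of them. Let $\blam$ be
the $j$th multipartition. Then $A_j=A^\flat A_j$ is a graded subbimodule of $A^\flat$
and, by Lemma~\ref{cells}, $A_j/A_{j-1}\cong C^\blam_\flat\otimes S^\blam$ as graded
bimodules.

The spaces $\M A$, $\J A$ and $A_j$ are all spanned by subsets of the basis in
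Theorem~\ref{LR basis}. So the images of $\J A\cap A_j$ and $\M A\cap A_j$ in
$C^\blam_\flat\otimes S^\blam$ are $U^-\otimes S^\blam$ and $U\otimes S^\blam$. Here
$U^-$ is spanned by the $T_{\u\v}m_\SS$ of weight strictly above $(\bmu,\nu)$, and
$$U=U^-\oplus\bigoplus_{\SS\in\LR(\blam/\bmu,\nu)}Km_\SS.$$
Both images are graded subspaces. Applying a non-zero homogeneous linear form on
$S^\blam$ shows that $U^-$ and $U$ are graded subspaces of $C^\blam_\flat$. Define
\begin{equation}\label{multiplicity}
U^\blam_{\bmu\nu}=(U/U^-)\<-d\>,
\end{equation}
a graded vector space of dimension $c^\blam_{\bmu\nu}$.

The graded submodules $F_j=(\M A\cap A_j+\J A)/\J A$ filter $\M A/\J A$, and
$$F_j/F_{j-1}\cong\frac{\M A\cap A_j}{\M A\cap A_{j-1}+\J A\cap A_j}
\cong(U/U^-)\otimes S^\blam.$$
Thus $\Ind(S^\bmu\boxtimes S^\nu)$ has a graded filtration with quotients
$U^\blam_{\bmu\nu}\otimes S^\blam$. Choosing a homogeneous basis of each
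$U^\blam_{\bmu\nu}$ refines it to the required filtration.
\end{proof}

When $m=1$ we can take $A^\flat=A$ with its usual grading. If $P$ is an addable
$i$-node of $\bmu$, let $d_P(\bmu)$ be the number of addable $i$-nodes of $\bmu$
below $P$ minus the number of removable $i$-nodes of $\bmu$ below $P$.

\begin{Cor}[Hu--Mathas \cite{HM12}]\label{one node}
If $m=1$ and $A^\flat=A$ then the quotients in the Main Theorem are
$S^{\bmu\cup P}\<d_P(\bmu)\>$, where $P$ runs over the addable nodes of $\bmu$.
\end{Cor}

\begin{proof}
Let $\blam=\bmu\cup P$. Then $U/U^-$ is spanned by $m_{\s_0}$, and $U^-$ is spanned
by the $m_\u$ with $\Shape(\u_n)\gdom\bmu$. Expanding by \eqref{psi}, as in
\cite[Theorem~3.7]{HM12}, the homogeneous basis vector $\psi_{\s_0}$ of $C^\blam$ is
a non-zero multiple of $m_{\s_0}$ plus terms $m_\u$ with $\u\gdom\s_0$. These terms
lie in $U^-$. So $U/U^-$ has degree $\deg\s_0=\deg\t^\bmu+d_P(\bmu)$.
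\end{proof}

The spaces \eqref{multiplicity} also control restriction.

\begin{Cor}\label{restriction}
Under the hypotheses of the Main Theorem, the restricted Specht module
$C^\blam_\flat$ has a graded filtration with quotients
$(C^\bmu\boxtimes C^\nu)\otimes U^\blam_{\bmu\nu}$, one for each weight $(\bmu,\nu)$.
\end{Cor}

\begin{proof}
For an upwards closed set $\Gamma$, let $C_\Gamma$ be the span of the
$T_{\u\v}m_\SS$ with weight in $\Gamma$. Then $C_\Gamma\otimes S^\blam$ is the image of
the graded subbimodule $\J_\Gamma A\cap A_j$, so $C_\Gamma$ is a graded submodule of
$C^\blam_\flat$. Suppose that $\Gamma'$ is obtained from $\Gamma$ by removing a
minimal weight $(\bmu,\nu)$. If $a\in A'$ and $am_\bmu x_\nu\in\J$ then
$am_\SS\in U^-\subseteq C_{\Gamma'}$, for $\SS\in\LR(\blam/\bmu,\nu)$, by
\eqref{membership}. So $am_\bmu x_\nu\otimes m_\SS\mapsto am_\SS$ defines a degree
preserving homomorphism from $(C^\bmu\boxtimes C^\nu)\otimes U^\blam_{\bmu\nu}$ to
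$C_\Gamma/C_{\Gamma'}$. It is bijective by Theorem~\ref{LR basis}.
\end{proof}

Taking $\xi=1$ and $\Lambda=\Lambda_0$, and iterating, gives the following.

\begin{Cor}
Let $K$ be any field and let $\Sym_\alpha$ be a Young subgroup of $\Sym_n$. Then
induction and restriction between $K\Sym_\alpha$ and $K\Sym_n$ have graded lifts,
and every outer product of Specht modules induces to a module with a graded Specht
filtration.
\end{Cor}

\subsection{Induced modules which cannot be graded}
Finally, we show that the hypotheses of the Main Theorem are needed. Suppose that
$\xi\ne1$ and that $g=b'/b$ is not constant. This is automatic in characteristic
$p>0$, because $b'=cb$ with $c\ne0$ would give $0=b^{(p)}=c^pb$. Write
$g(y)=g_0+g_dy^d+\cdots$, with $d\ge1$ and $g_0g_d\ne0$. For the choice $b(y)=1-y$
we have $d=1$.

\begin{Theorem}\label{failure}
Suppose that $\xi\ne1$, $e>0$ and $b'/b$ is not constant. Let
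$\Lambda=(d+2)\Lambda_0$.
\begin{enumerate}
\item[(a)] The $(H_e,\HL[e])$-bimodule $\HL[e]$ cannot be graded.
\item[(b)] The $\HL[2e]$-module $S^{(e,e)}\otimes_{H_{2e}}\HL[2e]$ cannot be graded.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\bar y_1,\dots,\bar y_e$ for the degree two generators of $H_e$, and put
$\bar y=\bar y_e$. In level one, standard tableaux with fewer than $e$ nodes have
degree $0$, and those with $e$ nodes have degree $0$ or $1$. So $\bar y_r=0$ for
$r<e$, and $\bar y^2=0$. The central element $J_1\cdots J_e$ of $H_e$ therefore has
unipotent part $b(\bar y)=1+g_0\bar y$. In particular, $\bar y$ is central.

Let $S=S^{(e,e)}$, regarded as a module for $H_e\otimes H_e$. We claim that
\begin{equation}\label{rectangle}
\bar y\otimes1\text{ and }1\otimes\bar y\text{ act on $S$ as the same non-zero operator.}
\end{equation}
For a generic parameter, the Littlewood--Richardson rule shows that $S$ is a sum of
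modules $S^\mu\boxtimes S^\mu$. So the two copies of $J_1\cdots J_e$ act in the same
way. This remains true after specializing the parameter to $\xi$, and we can then
take unipotent parts. Next, the residue sequence $\bi$ of $\t^{(e,e)}$ has
$i_e=i_{e+1}$, so $(\psi_ey_{e+1}-y_e\psi_e)e(\bi)=e(\bi)$. If $y_e$ acted as zero on
$S$ then the nilpotent element $y_{e+1}$ would be invertible on $Se(\bi)\ne0$. This
proves \eqref{rectangle}.

Let $\Bbbk=K[\zeta]/(\zeta^{d+1})$ and $\E=H_e\otimes\Bbbk$. There is a surjection
$\hAff_e\to\E$ given by $T_r\mapsto T_r$ and $L_r\mapsto b(\zeta)J_r$. Its kernel
contains the $e(\bi)$ with $i_1\ne0$, the element $y_1^{d+1}$ and all commutators
$[y_1,x]$. The quotient by these elements is spanned by the $y_1^aT_w$ with
$a\le d$, so they generate the kernel. Hence $\E$ is a graded quotient of $\hAff_e$,
in which $\zeta=y_1$ has degree~$2$. In $\E$ we have $b(y_e)=b(\zeta)(1+g_0\bar y)$,
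which gives
\begin{equation}\label{inhomogeneous}
g_0\bar y=g(\zeta)(y_e-y_1).
\end{equation}
So $g_0\bar y\in\E$ has a component of degree $2d+2$, namely
$g_d\zeta^d(y_e-y_1)=g_d\zeta^d\bar y\ne0$.

The algebra $\E$ is a graded quotient of $\HL[e]$. If (a) were false then $\E$ could
be graded as an $(H_e,\E)$-bimodule, so its annihilator in
$H_e\otimes\E^{\mathrm{op}}$ would be homogeneous. This annihilator contains
$1\otimes\bar y-\bar y\otimes1$. It does not contain the component of this element
of degree $2d+2$, which is a non-zero multiple of $1\otimes\zeta^d\bar y$. This
proves (a).

For (b), let $D=\E\otimes H_e$. This is a graded quotient of $\hAff_{(e,e)}$, so
$$V=\hAff_{2e}\otimes_{\hAff_{(e,e)}}D=H_{2e}\otimes_{H_{(e,e)}}D$$
is a graded $(\hAff_{2e},D)$-bimodule. By the Mackey theorem for affine Hecke
algebras, $V$ has a two step filtration such that $L_1$ acts on the quotients as
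$b(\zeta)$ and as $1$. So $(L_1-1)^{d+2}V=0$ and $V$ is an $\HL[2e]$-module. If
$S\otimes_{H_{2e}}\HL[2e]$ could be graded then so could the right $D$-module
$$\big(S\otimes_{H_{2e}}\HL[2e]\big)\otimes_{\HL[2e]}V
\cong S\otimes_{H_{(e,e)}}D\cong S\otimes\Bbbk.$$
Its annihilator in $D$ would then be homogeneous. By \eqref{rectangle} this
annihilator contains $\bar y\otimes1-1\otimes\bar y$. By \eqref{inhomogeneous}, the
component of this element of degree $2d+2$ is a non-zero multiple of
$\zeta^d\bar y\otimes1$, which does not annihilate $S\otimes\Bbbk$ by
\eqref{rectangle}. This contradiction proves~(b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} C.~Amiot and S.~Oppermann, \emph{The image of the derived category in
the cluster category}, arXiv:1010.1129.
\bibitem{AK} S.~Ariki and K.~Koike, \emph{A Hecke algebra of
$(\Z/r\Z)\wr\Sym_n$ and construction of its irreducible representations}, Adv.
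Math. \textbf{106} (1994), 216--243.
\bibitem{AMR} S.~Ariki, A.~Mathas and H.~Rui, \emph{Cyclotomic Nazarov--Wenzl
algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.
\bibitem{B} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras
and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.
\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules},
J. Reine Angew. Math. \textbf{655} (2011), 61--87.
\bibitem{DJM} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur
algebras}, Math. Z. \textbf{229} (1998), 385--416.
\bibitem{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of
cyclotomic KLR algebras of type $A$ and $C$}, arXiv:2209.00134.
\bibitem{HM10} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic
Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010),
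598--642.
\bibitem{HM12} J.~Hu and A.~Mathas, \emph{Graded induction for Specht modules},
arXiv:1008.1462. (Numbering follows the version of August 2010.)
\bibitem{JP} G.~D.~James and M.~H.~Peel, \emph{Specht series for skew
representations of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.
\bibitem{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups~I}, Represent. Theory \textbf{13} (2009),
309--347.
\bibitem{Kl} A.~Kleshchev, \emph{Linear and projective representations of
symmetric groups}, Cambridge University Press, 2005.
\bibitem{Murphy} G.~E.~Murphy, \emph{The representations of Hecke algebras of type
$A_n$}, J. Algebra \textbf{173} (1995), 97--121.
\bibitem{Muth} R.~Muth, \emph{Graded skew Specht modules and cuspidal modules for
Khovanov--Lauda--Rouquier algebras of affine type~A}, arXiv:1412.7514.
\bibitem{Qin} T.~Qin, \emph{A Specht filtration of permutation modules over KLR
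algebras}, arXiv:2506.15133.
\bibitem{R} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem{SoW} L.~Song and W.~Wang, \emph{Decomposition matrices of cyclotomic
$q$-web categories}, arXiv:2608.07394.
\bibitem{SW} C.~Stroppel and B.~Webster, \emph{Quiver Schur algebras and $q$-Fock
space}, arXiv:1110.1115.
\bibitem{W} B.~Webster, \emph{On graded presentations of Hecke algebras and their
generalizations}, arXiv:1305.0599.
\bibitem{Z} A.~V.~Zelevinsky, \emph{A generalization of the Littlewood--Richardson
rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69}
(1981), 82--94.
\end{thebibliography}

\end{document}
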